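\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\sphere{\mathbb{S}}
\newcommand\CI{C^\infty}
\newcommand\CIc{C_c^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Hb{H_{\mathrm b}}
\newcommand\Sb{{}^{\mathrm b}S}
\newcommand\sH{\mathsf{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\cX{\mathcal{X}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
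\renewcommand{\labelenumi}{(\theenumi)}

\title[The Feynman propagator near Minkowski space]{A direct construction of the Feynman propagator near Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Gell-Redman, Haber and Vasy that the Feynman wave operator is invertible on perturbations of Minkowski space. The proof consists of one global commutator estimate and a Schur test for the explicit fundamental solution on Minkowski space. It gives their full range of weights, with a weaker threshold condition on the Sobolev order.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove, by a direct method, the theorem of Gell-Redman, Haber and Vasy \cite[Theorem~3.6]{GHV} that the massless wave operator of a metric close to the Minkowski metric has a Feynman inverse. The metrics in question, called sc-metrics, are those whose coefficients are smooth on the radial compactification $M$ of $\RR^n$, $n\geq3$. In particular, the perturbation need not decay at infinity.

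The inverse is singled out by the spaces on which the operator acts. These are weighted b-Sobolev spaces $\Hb^{m,l}$ whose order $m$ is a function on phase space. The \emph{Feynman condition} asks that $m$ not increase along the null bicharacteristics, and that $m+l$ lie above $1/2$ where these begin and below $1/2$ where they end; see Definition~\ref{def:feynman}. With $\rho$ a defining function of $\pa M$ and $L_g=\rho^{-(n+2)/2}\Box_g\rho^{(n-2)/2}$, the result reads as follows.

\begin{thm*}[See Theorem~\ref{thm:main}]
For each $\delta\in(0,\frac{n-2}2)$ the Minkowski metric has a neighborhood $\cU$ among sc-metrics such that
\[
L_g\colon\{u\in\Hb^{m,l}:\ L_gu\in\Hb^{m-1,l}\}\longrightarrow\Hb^{m-1,l}
\]
is invertible whenever $g\in\cU$, $|l|\leq\frac{n-2}2-\delta$, and $(m,l)$ satisfies the Feynman or the anti-Feynman condition for $g$.
\end{thm*}

The neighborhood does not depend on $m$. The statement in \cite{GHV} assumes $m+l>3/2$ at the high regularity ends of the bicharacteristics, so ours is slightly stronger.

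To put the theorem in context, recall that Duistermaat and H\"ormander \cite{DH} characterized Feynman parametrices by the direction in which they propagate singularities. This determines them only up to smoothing operators. An exact inverse requires conditions at infinity, and these were formulated in \cite{GHV} within the framework of \cite{Vasy,BVW,HV}.

The proof in \cite{GHV} has two parts. First, elliptic, real principal type and radial point estimates are combined with a semiclassical analysis of the Mellin transformed normal operator to obtain a Fredholm problem. Second, a Wick rotation connects the Minkowski problem to the Euclidean Laplacian. This uses estimates that are uniform in the rotation angle, the stability of the index, and two arguments with dilation analytic vectors, one to locate the poles of the normal family and one to prove invertibility.

We use none of these steps. Our proof rests on two inequalities. The first, Proposition~\ref{prop:commutator}, bounds $u$ by $L_gu$ and a very weak norm of $u$, and comes from a single commutator with a globally elliptic weight. The second, Proposition~\ref{prop:flat}, bounds the weak norm by $L_{g_0}u$, where $g_0$ is the Minkowski metric. The point is that \emph{the second inequality may lose any number of derivatives, and is needed for only one order $m_0$, which we are free to choose}. It therefore follows from the homogeneity and the wave front set of the classical fundamental solution, and the range $|l|<\frac{n-2}2$ appears as the condition for a geometric series to converge. The second inequality is also weak enough in its right hand side that the second order operator $L_g-L_{g_0}$ can be absorbed. Duality and regularity then carry the result from $m_0$ to every other order. Beyond the basic pseudodifferential calculus, the only analytic input is the formula for the fundamental solution. The Fredholm theorem for general non-trapping spaces and the semilinear results of \cite{GHV} are neither used nor reproved here.

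The individual devices have a history. The use of one global escape function on a space of variable order is due to Faure and Sj\"ostrand \cite{FS}. The threshold condition and our regularization come from the radial point estimates of Melrose \cite{Melrose:spectral} and Vasy \cite{Vasy}. For time averaging along the flow and approximation in the graph norm, see Dyatlov and Zworski \cite[Appendix~E]{DZ}. The angle between position and velocity is a familiar escape function in scattering theory; compare Taira \cite{Taira} for the Klein--Gordon operator. Estimating the error term of a symbolic estimate by means of a model operator is the scheme of \cite{HV,GHV}, where the model is the normal operator. Finally, Section~\ref{sec:flat} is a microlocal version of the classical weighted estimates for the Newtonian kernel, as used by Nirenberg and Walker \cite{NW}.

The propagators of \cite{GHV} were studied further by Vasy \cite{Vasy:positivity} and by Vasy and Wrochna \cite{VW}. For positive mass there are constructions by G\'erard and Wrochna \cite{GW}, Vasy \cite{Vasy:esa}, Taira \cite{Taira}, Baskin, Doll and Gell-Redman \cite{BDG}, and Molodyk and Vasy \cite{MV}; see \cite{HJS} for an exposition of the Fredholm method in that case. There the degeneracy at zero frequency, which is what restricts the weight $l$, is absent. Amar \cite{Amar} treats spacetimes with compact Cauchy surfaces. We know of no proof of the theorem above other than the original one.

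The paper is organized as follows. Section~\ref{sec:geometry} introduces the spaces and the Feynman condition, and proves the commutator estimate. Section~\ref{sec:inverse} contains the precise statement of the theorem and its proof, apart from the estimate on Minkowski space, which is proved in Section~\ref{sec:flat}.

\section{Geometry and the commutator estimate}\label{sec:geometry}

Write $z=(z',z_n)\in\RR^n$, let $\zeta$ be the dual variable, and put
\[
\nu=\frac{n-2}2,\qquad \la z\ra=(1+|z|^2)^{1/2},\qquad\lambda=\la z\ra|\zeta|.
\]
Thus $\lambda$ is the length of $\zeta$ as a b-covector, and $(z,\zeta/|\zeta|)$ identifies the b-cosphere bundle $\Sb^*M$ with the compact manifold $M\times\sphere^{n-1}$. A Lorentzian \emph{sc-metric} is a metric $g=\sum g_{ij}\,dz_i\,dz_j$ with $g_{ij}\in\CI(M)$ which has signature $(1,n-1)$ on all of $M$. The topology on these is that of $\CI(M)$, and the Minkowski metric is $g_0=dz_n^2-|dz'|^2$. We work with
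\[
P=\sum D_iG^{ij}D_j=-|\det g|^{1/2}\Box_g,\qquad G^{ij}=|\det g|^{1/2}g^{ij},
\]
which is real and symmetric with respect to $dz$. Its principal symbol is $p=\sum G^{ij}\zeta_i\zeta_j$. We write $P_0$ for $P$ when $g=g_0$.

For real $m\in\CI(\Sb^*M)$ and $r\in\RR$, let $\cH^{m,r}=\Hb^{m,r+n/2}(M)$, with norm $\|\cdot\|_{m,r}$. The shift in the weight makes $\cH^{0,r}=\la z\ra^{-r}L^2(\RR^n,dz)$. Let
\[
\cX^{m,l}=\{u\in\cH^{m,l-1}:\ Pu\in\cH^{m-1,l+1}\},
\]
with the graph norm. Multiplication by a positive element of $\CI(M)$ is an isomorphism of each $\cH^{m,r}$, so the map $L_g$ of the introduction is invertible if and only if
\begin{equation}\label{eq:map}
P\colon\cX^{m,l}\longrightarrow\cH^{m-1,l+1}
\end{equation}
is invertible.

We now list the facts about the b-calculus that we use; see \cite{Melrose:APS} for the calculus, \cite[Appendix~A]{BVW} for variable orders, and \cite{Hintz} for a treatment by uniform charts. Fix a partition of unity $1=\sum_{j\geq0}\chi_j(2^{-j}z)$, where $\chi_0$ is supported in $\{|y|<2\}$ and the $\chi_j$, $j\geq1$, all equal one function $\chi$ supported in $\{\frac12<|y|<2\}$. Then
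\begin{equation}\label{eq:dyadic}
\|u\|_{m,r}^2\asymp\sum_{j\geq0}2^{2j(r+n/2)}\|u_j\|^2_{H^{m^{(j)}}},
\end{equation}
where $u_j(y)=\chi_j(y)u(2^jy)$ and $m^{(j)}(y,\zeta)=m(2^jy,\zeta)$. The norms on the right are the usual Sobolev norms of variable order, and the orders $m^{(j)}$ are bounded in $\CI$ near the supports of the $\chi_j$. The space $\CIc=\CIc(\RR^n)$ is dense in $\cH^{m,r}$. The dual of $\cH^{m,r}$ is $\cH^{-m,-r}$ for the $L^2$ inner product, and $\cH^{-\check m,-r}$ for the bilinear pairing $\int uv\,dz$. Here $\check m(z,\zeta)=m(z,-\zeta)$.

Let $S^{m,r}$ consist of the smooth functions $a$ with $|a|\leq C\la z\ra^r\la\lambda\ra^m$ whose iterated derivatives along $\la z\ra\pa_{z_j}$ and $\la\lambda\ra\la z\ra^{-1}\pa_{\zeta_j}$ obey the same bound up to powers of $\log(2+\lambda)$. In the charts $y=2^{-j}z$ these are symbols of type $(1-\kappa,\kappa)$ for every $\kappa>0$, and quantizing in these charts gives properly supported operators $\Op(a)$, with $\Op(1)=I$. We say that an operator \emph{has order $(m,r)$} if it is bounded from $\cH^{s,t}$ to $\cH^{s-m,t-r}$ for all $s,t$. For $a\in S^{m,r}$, $b\in S^{m',r'}$ and every $\kappa>0$, the following operators have the orders shown:
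\begin{equation}\label{eq:calculus}
\begin{array}{ll}
\Op(a)&(m,\,r),\\
\Op(a)^*-\Op(\bar a)&(m-1+\kappa,\,r),\\
\Op(a)\Op(b)-\Op(ab)&(m+m'-1+\kappa,\,r+r'),\\
P-\Op(p)&(1,\,-2),\\
i[P,\Op(a)]-\Op(H_pa)\qquad&(m+\kappa,\,r-2).
\end{array}
\end{equation}
Note that $p\in S^{2,-2}$. Suppose further that $a$ is elliptic, meaning $|a|\geq c\la z\ra^r\lambda^m$ for large $\lambda$, and that $N\geq\sup|m|+1$. Then $u\in\cH^{-N,r}$ lies in $\cH^{m,r}$ if and only if $\Op(a)u\in L^2$, and for every $\ep>0$,
\begin{equation}\label{eq:norms}
\begin{split}
\|u\|_{m,r}&\asymp\|\Op(a)u\|_{L^2}+\|u\|_{-N,r},\\
\|u\|_{m-1/4,r}&\leq\ep\|u\|_{m,r}+C_\ep\|u\|_{-N,r}.
\end{split}
\end{equation}
All constants are locally uniform in the weights, and are controlled by the ellipticity constants and finitely many seminorms of the symbols, the orders and the $G^{ij}$.

We turn to the dynamics. The rescaled Hamilton vector field
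\[
\sH=\frac{\la z\ra}{2|\zeta|}H_p
\]
induces a smooth vector field on $\Sb^*M$. It is tangent to the boundary and to the characteristic set $\Sigma=\{\hat p=0\}$, where $\hat p=p/|\zeta|^2$. The functions
\[
\alpha=\sH\log\la z\ra,\qquad\beta=\sH\log\lambda
\]
are smooth on $\Sb^*M$. Let $\cR$ be the set of all limit points, as $t\to\pm\infty$, of integral curves of $\sH$ in $\Sigma$.

\begin{Def}\label{def:feynman}
The pair $(m,l)$ satisfies the \emph{Feynman condition} for $g$ if
\begin{equation}\label{eq:feynman}
\sH m\leq0\ \text{ on }\Sigma,\qquad\gamma:=l\alpha+(m-\tfrac12)\beta<0\ \text{ on }\cR.
\end{equation}
It satisfies the \emph{anti-Feynman condition} if both inequalities hold in reverse.
\end{Def}

The map $\zeta\mapsto-\zeta$ preserves $\Sigma$ and $\cR$ and changes the signs of $\sH$, $\alpha$ and $\beta$. Hence $(m,l)$ is anti-Feynman exactly when $(\check m,l)$ is Feynman. Moreover, if $(m,l)$ is Feynman then so is the \emph{dual pair}
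\[
(m^*,-l),\qquad m^*=1-\check m.
\]

For the Minkowski metric, $\sH=\la z\ra\,\omega\cdot\pa_z$ with $\omega=(-\zeta',\zeta_n)/|\zeta|$. In terms of the function $\theta=\omega\cdot z/\la z\ra\in\CI(\Sb^*M)$, we have on all of $\Sb^*M$
\begin{equation}\label{eq:theta}
\alpha=\beta=\theta,\qquad\sH\theta=1-\theta^2\qquad(g=g_0).
\end{equation}
So $\cR$ consists of the sinks $\Sigma\cap\{\theta=1\}$ and the sources $\Sigma\cap\{\theta=-1\}$, and $\gamma=(m+l-\frac12)\theta$. The following lemma serves only to compare Definition~\ref{def:feynman} with the hypotheses of \cite{GHV}.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item If $g$ is a non-trapping Lorentzian scattering metric in the sense of \cite{BVW,GHV}, the second condition in \eqref{eq:feynman} says that $m+l<1/2$ at the radial sinks and $m+l>1/2$ at the radial sources.
\item If these two inequalities hold at the sinks and sources of $g_0$, the second condition in \eqref{eq:feynman} holds for all sc-metrics near $g_0$, locally uniformly in $(m,l)$.
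\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the non-trapping hypothesis, $\cR$ is the radial set, on which $\sH$ vanishes. Let $\{\rho=v=0\}$ be the light cone at infinity and let $\tau$ be b-dual to $v$. The normal form of $g$ shows that at the radial set the Hamilton field of the dual metric of $\rho^2g$ is the b-vector field $4\tau(\tau\pa_\tau-\rho\pa_\rho)$, with $\tau>0$ at the sinks and $\tau<0$ at the sources \cite[Section~3]{BVW}. Near $\cR$ the functions $\rho\la z\ra$ and $\lambda/|\tau|$ are smooth and positive on $\Sb^*M$, so $\sH$ annihilates them at $\cR$. Therefore $\alpha=\beta$ on $\cR$, and this function has the sign of $\tau$.

(ii) Given $\ep>0$, \eqref{eq:theta} shows that $\sH\theta>0$ on $\{|\theta|\leq1-\ep\}$ for $g$ near $g_0$. An integral curve crosses this compact set at most once, in finite time, so $\cR\subset\Sigma\cap\{|\theta|\geq1-\ep\}$. Thus $\cR$ lies in any given neighborhood of the sinks and sources of $g_0$ once $g$ is close to $g_0$. Since $\gamma$ depends continuously on $(g,m,l)$, the claim follows.
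\end{proof}

\begin{rem}
For Lorentzian scattering metrics, \eqref{eq:feynman} is thus the hypothesis of \cite[Theorem~3.6]{GHV} with $3/2$ lowered to $1/2$. A general sc-metric need not have radial sets, and part (ii) covers the case in which the thresholds are imposed at those of $g_0$ instead. Monotonicity always refers to the flow of the operator being inverted. It holds for all $g$ near $g_0$ if, for example, $m$ is a nonincreasing function of $\theta$ that is constant near $\theta=\pm1$.

If one neighborhood is to serve for all $m$, the conditions must be phrased in terms of $g$. Indeed, for $g=dz_n^2-c^2|dz'|^2$ with $c\neq1$ close to $1$, the characteristic sets of $g$ and $g_0$ are disjoint. An order can then be Feynman for $g_0$ and yet so negative on the characteristic set of $g$ that $\cX^{m,l}$ contains plane wave solutions of $Pu=0$.
\end{rem}

Call $(m,l)$ \emph{admissible} if there are real functions $f,h_0,h_1,k_0,k_1\in\CI(\Sb^*M)$ such that, on all of $\Sb^*M$,
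\begin{equation}\label{eq:admissible}
\gamma+\sH f=-h_0+k_0\hat p,\qquad\sH m=-h_1+k_1\hat p,\qquad h_0>0,\quad h_1\geq0.
\end{equation}

\begin{lemma}\label{lem:escape}
Every Feynman pair is admissible.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $\sH$ and put $I_T=\int_0^T\gamma\circ\Phi_t\,dt$. The forward limit set of a point $q\in\Sigma$ is a compact subset of $\cR$, so $I_T(q)<-1$ for some $T>0$. By compactness of $\Sigma$, finitely many times $T_i$ suffice for all $q$. Cutting each orbit into consecutive segments of these lengths gives $I_T\leq C-T/\max T_i$ on $\Sigma$. Fix $T$ with $I_T<0$ on $\Sigma$ and let $f=T^{-1}\int_0^TI_t\,dt$. Since $\sH I_t=\gamma\circ\Phi_t-\gamma$, we get $\gamma+\sH f=I_T/T<0$ on $\Sigma$.

The differential of $\hat p$ along the fibers does not vanish at $\Sigma$. Hence the restrictions of $-(\gamma+\sH f)$ and $-\sH m$ to $\Sigma$ have smooth extensions $h_0>0$ and $h_1\geq0$, and every smooth function vanishing on $\Sigma$ is a smooth multiple of $\hat p$.
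\end{proof}

The next lemma, a form of Friedrichs' lemma, lets us integrate by parts on test functions only.

\begin{lemma}\label{lem:density}
For all $m$ and $l$, the space $\CIc$ is dense in $\cX^{m,l}$.
\end{lemma}

\begin{proof}
Let $J_\ep=\Op(j_\ep)$, where $j_\ep=\varphi(\ep\la z\ra)\varphi(\ep\lambda)$ and $\varphi\in\CIc(\RR)$ equals $1$ near $0$. The symbols $j_\ep$ and $H_pj_\ep$ are bounded in $S^{0,0}$ and $S^{1,-2}$. So $J_\ep$ has order $(0,0)$ and $[P,J_\ep]$ has order $(1,-2)$, uniformly in $\ep$. On $\CIc$ we have $J_\ep\to I$ and $[P,J_\ep]\to0$ as $\ep\to0$, so by density these limits hold strongly between the corresponding spaces. If $u\in\cX^{m,l}$, then $J_\ep u\in\CIc$, $J_\ep u\to u$ in $\cH^{m,l-1}$, and $PJ_\ep u=J_\ep Pu+[P,J_\ep]u\to Pu$ in $\cH^{m-1,l+1}$.
\end{proof}

We can now prove the main estimate of this section.

\begin{prop}\label{prop:commutator}
Let $(m,l)$ be admissible, let $N\geq\sup|m|+1$, and let $\eta\in(0,\frac14]$ satisfy $2\eta\sup|\beta|\leq\min h_0$. If $u\in\cH^{m-\eta,l-1}$ and $Pu\in\cH^{m-1,l+1}$, then $u\in\cH^{m,l-1}$ and
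\begin{equation}\label{eq:symbolic}
\|u\|_{m,l-1}\leq C\big(\|Pu\|_{m-1,l+1}+\|u\|_{-N,l-1}\big).
\end{equation}
The constant depends only on $N$, a positive lower bound for $h_0$, and bounds for $|l|$ and for finitely many seminorms of the $G^{ij}$, $m$ and the functions in \eqref{eq:admissible}.
\end{prop}

\begin{proof}
For $0<\ep\leq1$, consider on $\{\lambda\geq1\}$ the weight
\[
w=\la z\ra^l\lambda^{m-1/2}e^f(1+\ep\lambda)^{-\eta}.
\]
By \eqref{eq:admissible}, $\sH\log w=-h+k\hat p$, where
\[
h=h_0+h_1\log\lambda+\eta\beta\frac{\ep\lambda}{1+\ep\lambda}\geq c:=\tfrac12\min h_0,\qquad k=k_0+k_1\log\lambda.
\]
Define
\[
a=\la z\ra^{-1}\lambda^{1/2}w,\qquad a'=\la z\ra\lambda^{-1/2}w,\qquad b=(4h-c)^{1/2}a,\qquad b'=4k\lambda^{-1}w^2.
\]
Since $H_p=2\lambda\la z\ra^{-2}\sH$ and $\hat p=\la z\ra^2\lambda^{-2}p$, we have
\begin{equation}\label{eq:symbols}
w^2=aa',\qquad H_p(w^2)=-ca^2-b^2+b'p.
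\end{equation}
Cut all these symbols off to vanish near $\{\lambda\leq1\}$, leaving them unchanged for $\lambda\geq2$. This affects \eqref{eq:symbols} only by terms of differential order $-\infty$. Uniformly in $\ep$, and for every $\kappa>0$,
\[
a\in S^{m,l-1},\qquad a'\in S^{m-1,l+1},\qquad b\in S^{m+\kappa,l-1},\qquad b'\in S^{2m-2+\kappa,2l}.
\]
Let $A,A',B,B'$ be their quantizations and let $Q=\Op(w^2)$. By \eqref{eq:calculus} and \eqref{eq:symbols},
\begin{equation}\label{eq:operators}
i[P,Q]=-cA^*A-B^*B+(B')^*P+R,
\end{equation}
where $R$ has order $(2m-\frac12,2l-2)$. The three operators $Q-(A')^*A$, $Q^*-(A')^*A$ and $B'$ have order $(2m-\frac32,2l)$. All of this is uniform in $\ep$.

For $u\in\CIc$ we have $\la[P,Q]u,u\ra=\la Qu,Pu\ra-\la Pu,Q^*u\ra$. Pairing \eqref{eq:operators} with $u$ and discarding $\|Bu\|_{L^2}^2$ therefore gives
\[
c\|Au\|_{L^2}^2\leq2\|A'Pu\|_{L^2}\|Au\|_{L^2}+C\big(\|Pu\|_{m-5/4,l+1}+\|u\|_{m-1/4,l-1}\big)\|u\|_{m-1/4,l-1}.
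\]
Hence, with $C$ independent of $\ep$,
\begin{equation}\label{eq:regularized}
\|Au\|_{L^2}\leq C\big(\|A'Pu\|_{L^2}+\|Pu\|_{m-5/4,l+1}+\|u\|_{m-1/4,l-1}\big).
\end{equation}

For fixed $\ep>0$, the operators $A$ and $A'$ have orders $(m-\eta,l-1)$ and $(m-\eta-1,l+1)$. As $\eta\leq\frac14$, each term of \eqref{eq:regularized} is continuous on $\cX^{m-\eta,l}$. By Lemma~\ref{lem:density}, \eqref{eq:regularized} thus holds for the $u$ of the proposition, and its right hand side is at most
\[
C\big(\|Pu\|_{m-1,l+1}+\|u\|_{m-1/4,l-1}\big)
\]
for all $\ep$. As $\ep\to0$, $Au$ converges in distributions to $\Op(a_0)u$, where $a_0=\la z\ra^{l-1}\lambda^me^f$ for $\lambda\geq2$. So $\Op(a_0)u$ lies in $L^2$ with the same bound. Since $a_0$ is elliptic, $u\in\cH^{m,l-1}$, and \eqref{eq:symbolic} follows from \eqref{eq:norms}.
\end{proof}

\begin{cor}\label{cor:regularity}
Let $(m,l)$ and $(m',l)$ be admissible and let $N\geq\sup|m|+\sup|m'|+1$. If $u\in\cH^{m',l-1}$ and $Pu\in\cH^{N,l+1}$, then $u\in\cH^{m,l-1}$ and
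\[
\|u\|_{m,l-1}\leq C\big(\|Pu\|_{N,l+1}+\|u\|_{m',l-1}\big).
\]
\end{cor}

\begin{proof}
The conditions \eqref{eq:admissible} are preserved by convex combinations. So Proposition~\ref{prop:commutator} applies, with the same $\eta$, to every order on the segment from $m'$ to $m$. Traverse this segment in finitely many steps of size at most $\eta$ in the supremum norm. This gives $u\in\cH^{m,l-1}$, and the estimate then follows from \eqref{eq:symbolic}.
\end{proof}

\section{Invertibility of the Feynman wave operator}\label{sec:inverse}

In this section we prove the following precise form of the theorem in the introduction.

\begin{thm}\label{thm:main}
Let $n\geq3$ and $0<\delta<\nu$. There is a neighborhood $\cU$ of $g_0$ in the space of sc-metrics with the following property. If $g\in\cU$, $|l|\leq\nu-\delta$, and $(m,l)$ satisfies the Feynman or the anti-Feynman condition for $g$, then the map \eqref{eq:map} is an isomorphism.
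\end{thm}

We begin by choosing a reference order. Let $\psi\in\CI(\RR)$ be odd and nondecreasing, with $\psi(s)=1$ for $s\geq\frac12$ and $\psi(s)\geq s$ on $[0,1]$. Let
\begin{equation}\label{eq:m0}
m_0=\tfrac12-K\psi(\theta),
\end{equation}
where $K\geq\nu+2$ is an integer, depending only on $n$, that is fixed in Section~\ref{sec:flat}. Since $\check\theta=-\theta$, we have $m_0^*=m_0$. Proposition~\ref{prop:flat} below states that, with $N_0=2K+2$,
\begin{equation}\label{eq:flat}
\|u\|_{-N_0,l-1}\leq C\|P_0u\|_{m_0-2,l+1},\qquad u\in\CIc,\quad|l|\leq\nu-\delta,
\end{equation}
where $C$ is independent of $l$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complex conjugation commutes with $P$ and maps $\cH^{m,r}$ onto $\cH^{\check m,r}$, so it suffices to treat the Feynman case. We shall prove that every Feynman pair with $|l|\leq\nu-\delta$ satisfies
\begin{equation}\label{eq:goal}
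\|u\|_{m,l-1}\leq C\|Pu\|_{m-1,l+1},\qquad u\in\CIc.
\end{equation}

Let us first see why this is enough. By Lemma~\ref{lem:density}, \eqref{eq:goal} extends to $\cX^{m,l}$, so \eqref{eq:map} is injective. Further, if \eqref{eq:goal} holds and $\phi\in\cH^{m^*-1,1-l}$, then $Pu\mapsto\int u\phi$ is a well defined bounded functional on the subspace $P\CIc$ of $\cH^{m-1,l+1}$. The Hahn--Banach theorem gives $v\in\cH^{m^*,-l-1}$ with
\begin{equation}\label{eq:solve}
Pv=\phi,\qquad\|v\|_{m^*,-l-1}\leq C\|\phi\|_{m^*-1,1-l}.
\end{equation}
Thus \eqref{eq:goal} for a pair implies surjectivity for its dual pair. Every Feynman pair is the dual of a Feynman pair with the same $|l|$, so the theorem follows.

We now prove \eqref{eq:goal} for $m=m_0$; this is the step that determines $\cU$. Take $f=-K\theta$. For $g=g_0$ and $|l|\leq\nu$, \eqref{eq:theta} and $\theta\psi(\theta)\geq\theta^2$ give
\[
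\gamma+\sH f=l\theta-K\theta\psi(\theta)-K(1-\theta^2)\leq|l|-K\leq-2
\]
on all of $\Sb^*M$. For $g$ near $g_0$ we therefore have $\gamma+\sH f\leq-1$. We also have $\sH\theta>0$ on $\{|\theta|\leq\frac12\}$, so $\sH m_0=-K\psi'(\theta)\sH\theta\leq0$ everywhere. Hence $(m_0,l)$ is admissible, with $k_0=k_1=0$, with $h_0\geq1$, and with $h_0,h_1$ depending continuously on $(g,l)$. So the constant in \eqref{eq:symbolic} is uniform for $g$ near $g_0$ and $|l|\leq\nu$. Using \eqref{eq:flat} to estimate the error term, we obtain for $u\in\CIc$ and $|l|\leq\nu-\delta$
\begin{align*}
\|u\|_{m_0,l-1}&\leq C\big(\|Pu\|_{m_0-1,l+1}+\|P_0u\|_{m_0-2,l+1}\big)\\
&\leq C'\big(\|Pu\|_{m_0-1,l+1}+\|(P-P_0)u\|_{m_0-2,l+1}\big).
\end{align*}
The norm of $P-P_0\colon\cH^{m_0,l-1}\to\cH^{m_0-2,l+1}$ tends to $0$ as $g\to g_0$, uniformly in $l$. Choose $\cU$ so that the above holds and this norm is at most $1/(2C')$. Absorbing the last term proves \eqref{eq:goal} for $m_0$.

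Finally, let $g\in\cU$, let $(m,l)$ be any Feynman pair for $g$ with $|l|\leq\nu-\delta$, and let $N$ be large. Given $\phi\in\CIc$, apply \eqref{eq:solve} for the pair $(m_0,l)$ to obtain $v$ with $Pv=\phi$ and $\|v\|_{m_0,-l-1}\leq C\|\phi\|_{N,1-l}$. The pair $(m_0,-l)$ is admissible by the previous paragraph, and $(m^*,-l)$ is admissible by Lemma~\ref{lem:escape}. So Corollary~\ref{cor:regularity} gives $\|v\|_{m^*,-l-1}\leq C\|\phi\|_{N,1-l}$. For $u\in\CIc$ it follows that
\[
\Big|\int u\phi\Big|=\Big|\int(Pu)\,v\Big|\leq C\|Pu\|_{m-1,l+1}\|\phi\|_{N,1-l}.
\]
That is, $\|u\|_{-N,l-1}\leq C\|Pu\|_{m-1,l+1}$. Inserting this into \eqref{eq:symbolic} proves \eqref{eq:goal}.
\end{proof}

\section{Dyadic decomposition (the Minkowski estimate)}\label{sec:flat}

It remains to prove \eqref{eq:flat}. Let $q(z)=z_n^2-|z'|^2$. By \cite[Theorem~6.2.1]{Hormander}, for $n\geq3$ the distribution $(q+i0)^{-\nu}$ on $\RR^n\setminus0$ extends to a distribution on $\RR^n$ that is homogeneous of degree $-2\nu=2-n$, and a constant multiple $E$ of this extension satisfies $P_0E=\delta_0$.

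The wave front set of $(t+i0)^{-\nu}$ contains only positive frequencies. By the rule for pull-backs \cite[Theorem~8.2.4]{Hormander}, a point $(z,\zeta)\in\WF(E)$ with $z\neq0$ thus has $\zeta$ a positive multiple of $dq(z)=2(-z',z_n)$. In other words,
\begin{equation}\label{eq:WF}
\WF\big(E|_{\RR^n\setminus0}\big)\subset\{\sigma=1\},\qquad\sigma(z,\zeta):=\omega\cdot z/|z|.
\end{equation}
Being homogeneous, $E$ has finite order. We fix the integer $K\geq\nu+2$ in \eqref{eq:m0} so large that
\begin{equation}\label{eq:K}
E\in H^{3/2-K}_{\loc}(\RR^n).
\end{equation}
Nothing more about $E$ is needed.

\begin{prop}\label{prop:flat}
Let $N_0=2K+2$. Uniformly for $|l|\leq\nu-\delta$,
\begin{equation}\label{eq:convolution}
\|E*\phi\|_{m_0+1,l-1}\leq C\|\phi\|_{N_0,l+1},\qquad\phi\in\CIc.
\end{equation}
Consequently \eqref{eq:flat} holds.
\end{prop}

\begin{proof}
Let $v=E*\phi$. In the notation of \eqref{eq:dyadic} we have $\phi(z)=\sum_k\phi_k(2^{-k}z)$. By homogeneity, $v_j=\sum_kv_{jk}$, where
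\begin{align}
v_{jk}(y)&=2^{2k}\chi_j(y)\,(E*\phi_k)(2^{j-k}y)\label{eq:near}\\
&=2^{2k-2\nu(j-k)}\int\chi_j(y)E(y-2^{k-j}x)\,\phi_k(x)\,dx.\label{eq:far}
\end{align}
Write $s_j=m_0^{(j)}+1$, so that $s_j\leq K+\frac32$. We claim that
\begin{equation}\label{eq:block}
\|v_{jk}\|_{H^{s_j}}\leq C\,2^{2k}\min\big(1,2^{-2\nu(j-k)}\big)\|\phi_k\|_{H^{N_0}}.
\end{equation}
We distinguish two cases, using an integer $J$ chosen in the first.

Suppose that $j>k+J$. Let $\mu$ be a smooth function of $\sigma$, with values in $[\frac32-K,\frac32+K]$, which equals $\frac32+K$ for $\sigma\leq\frac34$ and $\frac32-K$ near $\sigma=1$. By \eqref{eq:WF} and \eqref{eq:K}, $E\in H^\mu_{\loc}(\RR^n\setminus0)$. Fix $J\geq2$ so large that
\[
|\theta(2^jy,\zeta)-\sigma(y-x',\zeta)|\leq\tfrac14\qquad\text{for }j>J,\quad\tfrac13\leq|y|\leq3,\quad|x'|\leq2^{-J}.
\]
At such points $s_j(y,\zeta)\leq\mu(y-x',\zeta)$. Indeed, if $\sigma(y-x',\zeta)\leq\frac34$, the right side is $\frac32+K$; otherwise $\theta(2^jy,\zeta)\geq\frac12$ and the left side is $\frac32-K$. All these orders lie in a bounded subset of $\CI$, so the distributions $\chi E(\cdot-x')$ are bounded in $H^{s_j}$, uniformly in $j>J$ and $|x'|\leq2^{-J}$. In \eqref{eq:far} we have $\chi_j=\chi$ and $|2^{k-j}x|\leq2^{-J}$. Since $\|\phi_k\|_{L^1}\leq C\|\phi_k\|_{H^{N_0}}$, this gives \eqref{eq:block}.

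Suppose instead that $j\leq k+J$. Then $|2^{j-k}y|\leq2^{J+1}$ on the support of $\chi_j$. As $E\in H^{-K}_{\loc}$ and $\phi_k$ is supported in $\{|x|\leq2\}$, the derivatives of $E*\phi_k$ of order at most $K+2$ are bounded on the ball of radius $2^{J+1}$ by $C\|\phi_k\|_{H^{2K+2}}$. By \eqref{eq:near}, $\|v_{jk}\|_{H^{K+2}}\leq C2^{2k}\|\phi_k\|_{H^{N_0}}$, which again gives \eqref{eq:block}.

By \eqref{eq:dyadic}, the two norms in \eqref{eq:convolution} are comparable to the $\ell^2$ norms of
\[
V_j=2^{j(l+\nu)}\|v_j\|_{H^{s_j}},\qquad F_k=2^{k(l+\nu+2)}\|\phi_k\|_{H^{N_0}}.
\]
Summing \eqref{eq:block} over $k$ yields
\[
V_j\leq C\sum_k2^{l(j-k)-\nu|j-k|}F_k\leq C\sum_k2^{-\delta|j-k|}F_k,
\]
and Schur's test proves \eqref{eq:convolution}.

Finally, for $u,\phi\in\CIc$ we have $\int u\phi=\int(P_0u)(E*\phi)$. Since $2-\check m_0=m_0+1$, the estimate \eqref{eq:convolution} with $-l$ in place of $l$ gives
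\[
\Big|\int u\phi\Big|\leq C\|P_0u\|_{m_0-2,l+1}\|E*\phi\|_{m_0+1,-l-1}\leq C'\|P_0u\|_{m_0-2,l+1}\|\phi\|_{N_0,1-l}.
\]
Taking the supremum over $\phi$ proves \eqref{eq:flat}.
\end{proof}

\begin{rem}
By \eqref{eq:convolution} and Corollary~\ref{cor:regularity}, for $g=g_0$ and $\phi\in\CIc$ the function $E*\phi$ lies in $\cX^{m,l}$ for every Feynman pair with $|l|<\nu$. On Minkowski space, the inverse in Theorem~\ref{thm:main} is therefore convolution with the classical fundamental solution $E$.
\end{rem}

\end{document}
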